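# A short proof of the Kim–Požár theorem on the two-phase Stefan problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kim and Požár proved a comparison principle for viscosity solutions of the two-phase Stefan problem and identified the extremal viscosity solutions with weak solutions. We give a short proof of their theorem. Comparison follows from one doubling of variables, in which the two solutions are tested with the same two slopes in opposite order. The proof uses no sup-convolutions, no asymptotic slopes and no Hopf lemma.

## 1. Introduction

### Setting

Let $\Omega\subset\mathbb R^n$ be a bounded $C^2$ domain. Let $Q=\Omega\times(0,T)$, with lateral boundary $\partial_LQ$ and parabolic boundary $\partial_PQ$. We write $X=(x,t)$; the operators $\nabla$ and $\Delta$ act in $x$. The Stefan problem is
$$h_t=\Delta\chi(h)\ \text{ in }Q,\qquad h(\cdot,0)=h_0,\qquad \chi(h)=\theta\ \text{ on }\partial_LQ,$$
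where $\chi(h)=\max(h,0)+\min(h+1,0)$ is the *temperature*. We assume that $h_0$ is bounded and measurable, and that $u_0=\chi(h_0)$ and $\theta$ together form a continuous function $g$ on $\partial_PQ$.

A *weak solution* is a function $h\in L^\infty(Q)$ such that
$$\int_Q\big(h\eta_t+\chi(h)\Delta\eta\big)-\int_{\partial_LQ}\theta\,\partial_\nu\eta+\int_\Omega h_0\,\eta(\cdot,0)=0\tag{1}$$
for all $\eta\in W^{2,1}_2(Q)$ vanishing on $\partial_LQ$ and at $t=T$. This includes the weak solutions of [CE], which also have $\nabla\chi(h)\in L^2$. Weak subsolutions and supersolutions satisfy (1) with $\ge0$ and $\le0$ respectively, for $\eta\ge0$.

A *barrier*, or classical supersolution, is a continuous function $\phi$ with the following properties.

- Its zero set $\Gamma$ is the boundary of both $\{\phi>0\}$ and $\{\phi<0\}$.
- It agrees with a $C^{2,1}$ function $\phi_1$ on the closed phase $\{\phi\ge0\}$, and with a $C^{2,1}$ function $\phi_2$ on $\{\phi\le0\}$. Both have nonzero gradient on $\Gamma$.
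- It satisfies
$$\partial_t\phi_i\ge\Delta\phi_i\ \text{ in the closed phase of }\phi_i,\qquad \frac{\partial_t\phi_1}{|\nabla\phi_1|}\ge|\nabla\phi_1|-|\nabla\phi_2|\ \text{ on }\Gamma.\tag{2}$$

The barrier is *strict* if the inequalities in (2) are strict.

A *parabolic neighbourhood* is a Lipschitz set $D=U\cap\{t\le t_0\}$ with $U$ open. We put $\partial_PD=\overline D\setminus D$. Following [KP], an upper semicontinuous function $u:\overline Q\to\mathbb R$ is a *viscosity subsolution* if it has this property:

**(V)** For every parabolic neighbourhood $D\subset Q$ and every barrier $\phi$ near $\overline D$, if $u\le\phi$ on $\partial_PD$, then $u\le\phi$ in $D$.

Here "near $\overline D$" means on a neighbourhood of $\overline D$ in $\{t\le t_0\}$. The remark in Section 5 explains why a condition at $\partial D$ must be understood.

A function $v$ is a *viscosity supersolution* if $-v$ is a subsolution. A *viscosity solution* is a function $u\in C(\overline Q)$ that is both and equals $g$ on $\partial_PQ$.

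Two other notions of solution replace (V), and its counterpart for supersolutions, by different tests. We say that $\phi$ *touches $u$ from above* at $P=(x_0,t_0)$ if $\phi(P)=u(P)$ and $\phi\ge u$ near $P$ in $\{t\le t_0\}$. The pointwise test in the style of Crandall and Lions [CL] is:

**(CL)** No strict barrier touches $u$ from above at a point of $Q$.

The test of Athanasopoulos, Caffarelli and Salsa [ACS] is:

**(ACS)** For every cylinder $Z\subset Q$ and every $\phi\in C(\overline Z)$ that is a classical supersolution in $Z$, if $u\le\phi$ on $\partial_PZ$, then $u\le\phi$ in $Z$.

The smoothness and nondegeneracy conventions for "classical" in (ACS) will not matter. We use only that the class contains our barriers and consists of distributional supersolutions, as defined in Section 4.

**Theorem** (Kim–Požár [KP, Theorem 1.1]).

**(a)** *If $u$ is a viscosity subsolution, $v$ is a viscosity supersolution and $u<v$ on $\partial_PQ$, then $u<v$ in $Q$. Maximal and minimal viscosity solutions exist. They are the temperatures of the weak solutions with initial enthalpies*
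$$h_0^{\max}=u_0-\mathbf 1_{\{u_0<0\}},\qquad h_0^{\min}=u_0-\mathbf 1_{\{u_0\le0\}}.$$

**(b)** *The temperature of every weak solution is a viscosity solution.*

**(c)** *If $|\{-1\le h_0\le0\}|=0$, the temperature of the weak solution is the unique viscosity solution. It is also the unique solution in each of the senses (CL) and (ACS).*

### Previous work

The only earlier proof I know is that of [KP]. Caffarelli and Salsa [CS] had proved comparison with a more regular class of supersolutions.

Adapting a method of Caffarelli and Vázquez [CV], Kim and Požár regularize each solution twice by sup- or inf-convolution. They study the first contact point in four lemmas. They then bound the asymptotic slopes there by a barrier on a specially shaped domain, and conclude with Hopf's lemma.

To identify the extremal solutions they use an expansion estimate for the phases, a uniform modulus of continuity up to the boundary, and $L^1$ stability. That part of their argument assumes $\theta<0$.

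Their later paper [KP2] uses the same scheme for comparison, and remarks in its Section 3 that doubling of variables is not available for phase transition problems. The recent comparison theorems in [PV] and [FGJ] concern, respectively, weak solutions and a linearized problem with a fixed interface.

### What is new

The main contribution is the proof of comparison in Section 3. We minimize a penalized distance between points at which the ordering fails. At one small scale we then choose two slopes $\alpha_1,\alpha_2$. We test $u$ with the slopes $(\alpha_1,\alpha_2)$ and $-v$ with $(\alpha_2,\alpha_1)$. When the two Stefan conditions are added, the slopes cancel exactly. They therefore need not converge, stay bounded, or stay away from zero.

The extremal solutions are identified by monotone convergence, with no uniform estimates and no sign condition on $\theta$. We also prove the coincidence of definitions in (c), and the passage to noncylindrical $D$ in (b). Both are asserted in [KP] without details.

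Several ingredients are borrowed. The quartic penalty comes from level set theory [ES], and minimizing the distance between two evolving sets is familiar from front propagation [Ca]. Test functions whose slopes depend on the solution appear in junction problems [LS]. Approximation by the data $g+c$ is taken from [KP].

Besides linear parabolic theory, we use two classical facts about weak solutions. Both are also used in [KP].

**(W1)** A weak solution exists for all data as above [Ka, O, LSU, M].

**(W2)** If $h$ is bounded and $h_t=\Delta\chi(h)$ in distributions in an open set, then $\chi(h)$ has a continuous representative there [CE, DB]. For this formulation see [KM, Theorem 1.1].

## 2. Test functions

For $\alpha,\beta>0$ put
$$F_{\alpha,\beta}(s)=\begin{cases}\alpha s,&s\ge0,\\ \beta s,&s\le0.\end{cases}$$
If $\psi\in C^{2,1}$, then $F_{\alpha,\beta}(\psi)$ is a strict barrier provided that
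$$\psi_t>\Delta\psi\ \text{ everywhere},\qquad \nabla\psi\ne0\ \text{ and }\ \psi_t>(\alpha-\beta)|\nabla\psi|^2\ \text{ on }\{\psi=0\}.\tag{3}$$

Each of (V) and (ACS) implies the following weaker property.

**(V₀)** Let $Z=B\times(t_1,t_2]$, where $B$ is a ball and $\overline Z\subset Q$. If $\phi$ is a barrier near $\overline Z$ and $u<\phi$ on $\partial_PZ$, then $u\le\phi$ in $Z$.

**Lemma 1.** *For upper semicontinuous $u$, (V₀) implies (CL). For $u\in C(\overline Q)$, (CL) implies (V).*

*Proof.* Assume (V₀), and suppose that a strict barrier $\phi$ touches $u$ from above. Take the contact point as the origin.

If $\phi(0)\neq0$, put $\psi=\phi$ and $\beta=1$. If $\phi(0)=0$, then $\phi_1$ and $\phi_2$ vanish on the same $C^1$ hypersurface, so
$$\phi_2/\phi_1\to q:=|\nabla\phi_2(0)|/|\nabla\phi_1(0)|\quad\text{as }X\to0.$$
In this case put $\psi=\phi_1$ and take $\beta$ slightly less than $q$.

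In both cases $\phi\le F_{1,\beta}(\psi)$ and (3) hold near $0$. Fix a small cylinder $Z$ with top centre $0$. For small $\delta>0$, the function $F_{1,\beta}(\psi+|X|^4-\delta)$ is a barrier near $\overline Z$. It exceeds $u$ on $\partial_PZ$ and is less than $u$ at $0$. This contradicts (V₀).

Now let $u$ be continuous and satisfy (CL). Let $D,\phi$ be as in (V), with $u\le\phi$ on $\partial_PD$. We perturb $\phi$ to a larger strict barrier.

On $\Gamma$ the vectors $\nabla\phi_1$ and $\nabla\phi_2$ point in the same direction. So there is a smooth vector field $\xi$ with $\xi\cdot\nabla\phi_i>1$ on $\Gamma\cap\overline D$ for $i=1,2$. Choose a smooth $\zeta\ge0$, vanishing near $\Gamma\cap\overline D$, such that $\xi\cdot\nabla\phi+\zeta>1$ on $\overline D$. Put
$$\tilde\phi(X)=\phi(X')+s\,\zeta(X),\qquad X'=(x+s\,\xi(X),\,t),\qquad s=\delta e^{Lt}.$$

Let $\delta$ be small, depending on $L$. Then $\xi(X)\cdot\nabla\phi(Y)+\zeta(X)>1$ for $X\in\overline D$ and $Y$ on the segment $[X,X']$. Hence $\tilde\phi\ge\phi+s$. Also, $X\mapsto X'$ is a local diffeomorphism, and $\tilde\phi(X)$ has the same sign as $\phi(X')$. In each closed phase, the chain rule for $\tilde\phi_i(X)=\phi_i(X')+s\zeta(X)$ gives
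$$\partial_t\tilde\phi_i(X)\ge\partial_t\phi_i(X')+(L-C)s,$$
$$|\nabla\tilde\phi_i(X)-\nabla\phi_i(X')|+|\Delta\tilde\phi_i(X)-\Delta\phi_i(X')|\le Cs,$$
with $C$ independent of $L$ and $\delta$. Thus, for large $L$, (2) shows that $\tilde\phi$ is a strict barrier.

We have $u<\tilde\phi$ on $\partial_PD$. If $u\ge\tilde\phi$ somewhere in $\overline D$, then $\tilde\phi$ touches $u$ from above at an earliest such point, contradicting (CL). So $u<\tilde\phi$ in $D$. Letting $\delta\to0$ gives (V). ∎

We record a standard consequence of (CL). If $\psi$ is smooth and $u-\psi$ has a local maximum at a point where $u\ne0$, then $\psi_t\le\Delta\psi$ there. Hence $w=u$ on the open set $\{u<0\}$, and $w=u^+=\max(u,0)$ on $Q$, are viscosity subsolutions of the heat equation. (Where $u^+=0$, a test function has a local minimum.)

Such a function lies below every caloric function that dominates it on the parabolic boundary of a cylinder. So, for small $r$,
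$$w(P)\le\int w(P+X)\,d\mu_r(X).\tag{4}$$
Here $\mu_r$ is the caloric measure of $B_r\times(-r,r)$ at the origin. It is a probability measure carried by $\{t<0\}$.

## 3. The comparison principle

**Proposition 2.** *Let $u_1,u_2$ be upper semicontinuous on $\overline Q$ and satisfy (V₀). If $u_1+u_2<0$ on $\partial_PQ$, then $u_1+u_2<0$ in $Q$.*

Taking $u_1=u$ and $u_2=-v$ gives the comparison principle in (a).

*Proof.* By Lemma 1, both functions satisfy (CL). Fix $M>0$ with $u_1,u_2<M$. Let $\sigma=F_{\kappa,1}$, where $\kappa>1$ is so close to $1$ that $\sigma(u_1)+\sigma(u_2)<0$ on $\partial_PQ$.

Suppose that $u_1+u_2\ge0$ at a point of $Q$, at time $T'$ say. Since $\sigma(s)\ge s$, the compact set
$$\mathcal K=\big\{(X_1,X_2)\in(\overline\Omega\times[0,T'])^2:\ \sigma(u_1(X_1))+\sigma(u_2(X_2))\ge0\big\}$$
meets the diagonal. Let $(P_1,P_2)$ minimize over $\mathcal K$ the function
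$$\Phi(X_1,X_2)=|x_1-x_2|^4+(t_1-t_2)^2+\varepsilon(t_1+t_2).$$
The minimum is at most $2\varepsilon T$. As $\varepsilon\to0$, every limit point of minimizers is therefore of the form $(P,P)\in\mathcal K$, and so $P\notin\partial_PQ$. Fix $\varepsilon>0$ so small that $P_1,P_2\in Q$.

Translate the variable of each $u_i$ so that $P_i$ becomes the origin, and subtract the minimum value from $\Phi$. Let $N=\{|X|\le r,\ t\le0\}$ with $r$ small. By minimality, for $X_1,X_2\in N$,
$$\Phi(X_1,X_2)<0\quad\Longrightarrow\quad\sigma(u_1(X_1))+\sigma(u_2(X_2))<0.\tag{5}$$
Let $p_i=\nabla_{x_i}\Phi(0,0)$ and $\tau_i=\partial_{t_i}\Phi(0,0)$. Then
$$p_1=-p_2,\qquad\tau_1+\tau_2=2\varepsilon.$$

**Step 1: $u_1(0)\ge0$ and $u_2(0)\ge0$.** Suppose, say, that $u_2(0)<0$. Then $u_2<0$ near $0$, and $w=\kappa u_1^++u_2$ satisfies $w(0)\ge0$. Since $\Phi(X,X)=2\varepsilon t$, (5) gives $w(X)<0$ for all $X$ near $0$ with $t<0$. But both terms of $w$ satisfy (4), a contradiction.

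**Step 2: $p_1\ne0$.** Suppose that $p_1=0$, so that $P_1$ and $P_2$ had the same spatial component. By symmetry we may assume $\tau_1>0$. By (5) and Step 1,
$$u_1(X)<0\quad\text{whenever }X\in N\text{ and }\ \Phi(X,0)=|x|^4+t^2+\tau_1t<0.\tag{6}$$
Fix $L>2n+8M$. For small $\rho>0$ put
$$Z=B_\rho\times(-\rho^2,0],\qquad\psi=|x|^2+Lt-\rho^2/4,\qquad\alpha=2M/\rho^2.$$
On $\overline Z$ we have $\alpha|\nabla\psi|^2\le8M$, and $x\ne0$ where $\psi=0$. By (3), $\phi=F_{\alpha,\beta}(\psi)$ is a barrier near $\overline Z$ for every $\beta>0$.

On the part of $\partial_PZ$ where $t\ge-\rho^2/(4L)$, we have $\psi\ge\rho^2/2$, so $\phi\ge M>u_1$. On the compact part where $t\le-\rho^2/(4L)$, (6) gives $u_1<0$ if $\rho$ is small. So $\phi>u_1$ there too if $\beta$ is small. Now (V₀) gives $u_1(0)\le\phi(0)<0$, contradicting Step 1.

**Step 3: exchanging the slopes.** By Taylor's formula, for large $C$ the functions
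$$d_i(X)=p_i\cdot x+\tau_it+C|X|^2$$
satisfy $\Phi(X_1,X_2)<d_1(X_1)+d_2(X_2)$ on $N^2\setminus\{(0,0)\}$. Put
$$\psi_i=G\big(d_i+|X|^2\big),\qquad G(s)=\frac{1-e^{-Ks}}K.$$
At the origin,
$$\nabla\psi_i=p_i,\qquad\partial_t\psi_i=\tau_i,\qquad\Delta\psi_i=2n(C+1)-K|p_i|^2.$$
By Step 2 we can fix $K>0$ so that $\partial_t\psi_i>\Delta\psi_i$ and $\nabla\psi_i\ne0$ near $0$, for $i=1,2$.

For small $\lambda>0$ define
$$a_i=\max_{N\cap\{d_i\le\lambda\}}u_i,\qquad b_i=-\max_{N\cap\{d_i\le-\lambda\}}u_i.$$
The sets are nonempty because $p_i\ne0$, and $a_i\ge0$ by Step 1.

Let $\{i,j\}=\{1,2\}$. We have $\Phi<0$ at a pair of points realizing $a_i$ and $b_j$. So (5) gives $\kappa a_i+\sigma(-b_j)<0$, and hence $\kappa a_i<b_j$. For small $\lambda$ we also have $|G(-\lambda)|=e^{K\lambda}G(\lambda)\le\kappa G(\lambda)$. We can therefore choose $\alpha_1,\alpha_2>0$ with
$$\frac{a_1}{G(\lambda)}<\alpha_1<\frac{b_2}{|G(-\lambda)|},\qquad\frac{a_2}{G(\lambda)}<\alpha_2<\frac{b_1}{|G(-\lambda)|}.$$
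In terms of $F_i=F_{\alpha_i,\alpha_j}$, these inequalities say that
$$a_i<F_i(G(\lambda)),\qquad-b_i<F_i(G(-\lambda)).\tag{7}$$

Let $Y_i$ maximize $F_i^{-1}(u_i)-\psi_i$ over $N\cap\{|d_i|\le\lambda\}$, and call the maximum $c_i$. Evaluating at $0$ shows that $c_i\ge0$. By (7), the function being maximized is negative where $d_i+|X|^2\ge\lambda$ and where $d_i=-\lambda$. Therefore
$$-\lambda<d_i(Y_i)\le d_i(Y_i)+|Y_i|^2<\lambda.$$
In particular $|d_i(Y_i)|<\lambda$ and $|Y_i|^2<2\lambda$.

For small $\lambda$, it follows that $F_i(\psi_i+c_i)$ touches $u_i$ from above at $Y_i$. By (CL), it is not a strict barrier near $Y_i$. Only the last condition in (3) can fail, so
$$\frac{\partial_t\psi_1}{|\nabla\psi_1|^2}(Y_1)\le\alpha_1-\alpha_2,\qquad\frac{\partial_t\psi_2}{|\nabla\psi_2|^2}(Y_2)\le\alpha_2-\alpha_1.$$
Add these inequalities and let $\lambda\to0$. The functions $\psi_i$ do not depend on $\lambda$, and $Y_i\to0$. We obtain $2\varepsilon/|p_1|^2\le0$, a contradiction. ∎

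## 4. Weak solutions

The next lemma is the classical duality argument of [Ka, O]. We include its proof for completeness. It implies that weak solutions are unique.

**Lemma 3.** *Let $h$ be a weak subsolution and $k$ a weak supersolution in a cylinder $Z$ with bounded $C^2$ base. If the initial and lateral data of $h$ are at most those of $k$, then $h\le k$ a.e.*

*Proof.* Write $m=h-k$ and $\chi(h)-\chi(k)=am$, with $0\le a\le1$. A test function $\eta\ge0$ has $\partial_\nu\eta\le0$ on the lateral boundary. Subtracting the two weak inequalities therefore gives
$$\int_Zm\,(\eta_t+a\Delta\eta)\ge0.$$

Choose smooth $a_j\ge1/j$ with $\|a_j-a\|_{L^2}\le C/j$. Given $0\le f\in C_c^\infty(Z)$, let $\eta_j\in W^{2,1}_2(Z)$ solve $\partial_t\eta_j+a_j\Delta\eta_j=-f$ with zero lateral and final values. The maximum principle gives $0\le\eta_j\le C$. Multiplying the equation by $\Delta\eta_j$ and integrating gives
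$$\int_Z a_j|\Delta\eta_j|^2\le-\int_Z\eta_j\Delta f\le C.$$
Hence $\|\Delta\eta_j\|_{L^2}\le Cj^{1/2}$, and
$$\int_Zmf\le\int_Zm\,(a-a_j)\Delta\eta_j\le Cj^{-1/2}\to0.\qquad∎$$

Call a continuous function $\phi$ a *distributional supersolution* if $\phi=\chi(k)$ for some $k$ with $k_t\ge\Delta\phi$ in distributions. Every barrier is one, with $k=\phi-\mathbf 1_{\{\phi\le0\}}$. Indeed, the divergence theorem gives
$$k_t-\Delta\phi=(\phi_t-\Delta\phi)\mathbf 1_{\Gamma^c}\,dx\,dt+\Big(\frac{\partial_t\phi_1}{|\nabla\phi_1|}-|\nabla\phi_1|+|\nabla\phi_2|\Big)\,dS_t\,dt,$$
where $dS_t$ is surface measure on the time slice of $\Gamma$. This computation needs only that $\phi$ be $C^1$ up to $\Gamma=\partial\{\phi>0\}$ from each side, with $\nabla\phi_1\neq0$ there. So it also covers the classical supersolutions of [ACS].

**Lemma 4.** *Let $h$ be the weak solution and $u=\chi(h)$.*

*(i) We have $u\in C(\overline Q)$ and $u=g$ on $\partial_PQ$.*

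*(ii) Let $Z\subset Q$ be an open cylinder, and let $\phi\in C(\overline Z)$ be a distributional supersolution in $Z$. If $u<\phi$ on $\partial_PZ$, then $u\le\phi$ in $\overline Z$.*

*Proof.* Suppose first that $\phi=\chi(k)$ is a distributional supersolution near the closure of a cylinder with $C^2$ base and initial time $t_1$. We claim that $k$ is a weak supersolution in that cylinder, with lateral data $\phi$ and an initial enthalpy $k_0$ satisfying $\chi(k_0)=\phi(\cdot,t_1)$.

To see this, mollify to get $\partial_tk^\delta\ge\Delta\phi^\delta$. Multiply by a test function $\eta\ge0$, integrate by parts and let $\delta\to0$. Along a subsequence, $k^\delta(\cdot,t_1)$ has a weak-$*$ limit $k_0$. The function $\phi-k$ takes values in $[0,1]$, and equals $0$ and $1$ on the open sets $\{\phi>0\}$ and $\{\phi<0\}$ respectively. Hence $\chi(k_0)=\phi(\cdot,t_1)$, which proves the claim. The same argument applies to subsolutions.

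(i) Strictly ordered temperatures have ordered enthalpies. So the claim and Lemma 3 give $u\le\phi$ in $Q$ whenever $\phi$ is a distributional supersolution near $\overline Q$ with $\phi>g$ on $\partial_PQ$. Given $P=(x_0,t_0)\in\partial_PQ$ and $\varepsilon>0$, we construct such a $\phi$ with $\phi(P)=g(P)+\varepsilon$.

If $t_0=0$, take
$$\phi=g(P)+\varepsilon+K(|x-x_0|^2+2nt).$$
It is caloric and increasing in $t$, so it is a distributional supersolution.

If $x_0\in\partial\Omega$, choose a ball with $\overline{B_R(z)}\cap\overline\Omega=\{x_0\}$ and put
$$\psi=R^{-n}-|x-z|^{-n}+\gamma(t-t_0)^2.$$
For small $\gamma>0$, near $\overline Q$ we have $\nabla\psi\ne0$ and
$$\psi_t-\Delta\psi=2\gamma(t-t_0)+2n|x-z|^{-n-2}>0.$$
Also $\psi>0$ on $\overline Q\setminus\{P\}$. Take $\phi=F_{1,2}(c+K\psi)$, where $F_{1,2}(c)=g(P)+\varepsilon$. For large $K$ we have $K\psi_t>-K^2|\nabla\psi|^2$, so $\phi$ is a barrier by (3).

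In both cases $\phi>g$ on $\partial_PQ$ for large $K$. Thus $\limsup_{X\to P}u(X)\le g(P)$. The symmetry $h\mapsto-1-h$, $u\mapsto-u$ gives the corresponding lower bound. Continuity in $Q$ is (W2). Continuity at $t=T$ follows by extending $\theta$ past $T$ and using (W1) and uniqueness.

(ii) Exhaust $Z$ by compactly contained cylinders with smooth bases. By (i), we may arrange that $u<\phi$ on their parabolic boundaries. On each of them, apply the claim to $u$ and to $\phi$, and then apply Lemma 3. ∎

## 5. Proof of the theorem

**Part (b).** By Lemma 4, the temperature $u$ is continuous, equals $g$ on $\partial_PQ$, and satisfies (V₀). By Lemma 1 it satisfies (V). By symmetry, so does $-u$.

**Part (a).** Comparison is Proposition 2. For the extremal solutions, put $E(s)=s-\mathbf 1_{\{s<0\}}$. For $|c|\le1$ let $h^c$ be the weak solution with data $E(u_0+c)$ and $\theta+c$, and let $u^c=\chi(h^c)$. By (b) and Proposition 2, every viscosity solution $u$ with data $g$ satisfies
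$$u^{-c}<u<u^c\quad\text{on }\overline\Omega\times[0,T),\qquad0<c\le1.\tag{8}$$

By Lemma 3, $h^c$ is nondecreasing in $c$. So along a sequence $c\downarrow0$, the functions $h^{c}$ and $h^{-c}$ converge boundedly a.e. Their initial values converge boundedly and pointwise to $h_0^{\max}$ and $h_0^{\min}$. By dominated convergence in (1), the two limits are the weak solutions with these initial enthalpies and lateral data $\theta$.

Their temperatures $U^{\max}$ and $U^{\min}$ are viscosity solutions by (b). Passing to the limit in (8) gives $U^{\min}\le u\le U^{\max}$ a.e., and hence everywhere by continuity.

**Part (c).** The hypothesis says that $|\{u_0=0\}|=0$. Hence $h_0^{\min}=h_0=h_0^{\max}$ a.e. By (a) and the uniqueness of weak solutions, $u=\chi(h)$ is the unique viscosity solution.

By Lemma 1, the properties (V), (V₀) and (CL) are equivalent for continuous functions. So $u$ is also the unique (CL) solution. Since (ACS) implies (V₀), every (ACS) solution equals $u$.

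It remains to show that $u$ satisfies (ACS). Let $Z$ and $\phi$ be as in that test, with $u\le\phi$ on $\partial_PZ$. We may assume that $Z$ ends before time $T$. By (8), $u^{-c}<\phi$ on $\partial_PZ$, so Lemma 4(ii) gives $u^{-c}\le\phi$ in $Z$. Letting $c\downarrow0$ gives $u\le\phi$ a.e. in $Z$, and hence everywhere in $Z$. The supersolution test is verified in the same way using $u^c$. ∎

**Remark (barriers at $\partial D$).** The definition in [KP] does not specify what a barrier must satisfy on $\partial D$. Without some condition there, (b) would be false.

For an example, take $n=1$. The function $u=\min(0,1-e^{t-x})$ is the temperature of the weak solution $E(u)$. The function $\phi=\varepsilon(1-e^{4t-2x})$ is caloric and negative in $D=\{-1<x<2t,\ 0<t\le1\}$. For small $\varepsilon$ we have $u\le\phi$ on $\partial_PD$, yet $\phi<0=u$ where $t<x<2t$.

Our convention loses nothing in the comparison principle, which uses only (V₀). Barriers that are defined only in $D$ and are continuous on $\overline D$ are covered whenever $u<\phi$ on $\partial_PD$: apply (V) on a slightly smaller set. In case (c), approximation by $u^{-c}$ removes the strictness requirement, as in the last paragraph of the proof.
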